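\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\cN{{\cal N}}
\def\cD{{\cal D}}
\def\cS{{\cal S}}
\def\cW{{\cal W}}
\def\tr{\mathop{\rm tr}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\vol{{\rm vol}}

\begin{document}

\title{Holographic $\cN=1^*$ Flows:\\ The General $SO(3)$-Invariant Solution and a Ball of Five-Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equal-mass $\cN=1^*$ flows of five-dimensional maximal supergravity are solved in closed form for arbitrary complex chiral and gaugino condensates. Those with an acceptable singularity are classified. Besides the GPPZ flows there is exactly one further family, which had been thought not to exist. In ten dimensions it is an exact IIB solution sourced by a ball of concentric polarized D5-branes. The brane charges single out a vacuum of the gauge theory: the partition of $N$ whose Young diagram is a quarter of an ellipse. The gauge couplings on the branes, and the relation between the two condensates, agree with field theory calculations in that vacuum. The $\lambda=1$ GPPZ flow is the end-point of the family, where all these couplings diverge together.
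\end{abstract}

\section{Introduction}

Giving a mass to the three chiral multiplets of $\cN=4$ Yang-Mills theory produces a simple holographic RG flow with a very rich infra-red. The resulting $\cN=1^*$ theory has a classical vacuum for each partition of $N$, in which the scalars form $k_d$ copies of the $d$-dimensional representation of $SU(2)$. Polchinski and Strassler \cite{PS}, building on \cite{Myers}, argued that each such block is a D5-brane that wraps a two-sphere and carries $d$ units of D3 charge. Their solutions are approximate. Later treatments of the backreaction are perturbative \cite{ABS} or describe the high-temperature phase \cite{BDHNS}.

Exact supersymmetric solutions come from five-dimensional gauged supergravity. For equal masses these are the GPPZ flows \cite{GPPZ}, labelled by a gaugino condensate $\lambda$ with $|\lambda|\le1$. Pilch and Warner \cite{PW,Warner} lifted the metric and dilaton to ten dimensions. They found a ring singularity for $|\lambda|<1$ and a different singularity for $|\lambda|=1$, and proposed five-brane interpretations. The lift was completed in \cite{PSSS,BGNM1}. The fullest analysis is that of Bobev, Gautason, Niehoff and van Muiden \cite{BGNM2}. They showed that the ring is a smeared distribution of $(p,q)$ five-branes, but found no clear brane interpretation at $|\lambda|=1$. Related equations have recently been integrated for $\cN=2^*$ on curved slices \cite{Gautason,Gibson}.

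This leaves two gaps. First, the $SO(3)$ flavour symmetry allows a second vev, the chiral condensate $\gamma$ associated with $\sum_i{\rm Tr}\,\Phi_i^2$. The general flow with $\gamma\neq0$ has not been solved, and it was concluded in \cite{BGNM2} that no such flow is physically acceptable. Second, to my knowledge no exact solution has been matched to a definite partition of $N$.

In this paper I obtain the following results, in units in which the mass is one.
\begin{enumerate}
\item The flow equations for all eight $SO(3)$-invariant scalars are solved in closed form.
\item A flow satisfies Gubser's criterion \cite{Gubser} if and only if
\begin{equation}
\gamma=0,\quad |\lambda|\le 1,\qquad\text{or}\qquad \gamma\ne0,\quad \lambda=(1+2|\gamma|)\,\frac{\gamma^2}{|\gamma|^2}\,.
\label{class}
\end{equation}
The second branch is new, and corrects the conclusion of \cite{BGNM2}.
\item For $\gamma>0$ the new flows lift to a continuous distribution of concentric D5-branes. The number of branes with more than $d$ units of D3 charge is
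\begin{equation}
n(d)=n_0\sqrt{1-d^2/d_0^2}\,,\qquad n_0\,d_0=\frac{4N}{\pi}\,,\qquad \frac{d_0}{n_0}=g_s(1+\gamma)\,.
\label{young}
\end{equation}
\item In the vacuum with this Young diagram, field theory reproduces both the gauge couplings on the branes and the relation $\lambda=1+2\gamma$.
\end{enumerate}
The first three are derived in sections 2 and 3 from the known flow equations and lift formulae. The fourth, in section 4, is a test of the identification using standard field theory prescriptions.

\section{The general flow in five dimensions}

I set the $AdS_5$ radius to $L=1$ and take $ds_5^2=dr^2+e^{2A(r)}ds_{1,3}^2$. Write the coordinates of $\mathbb R^6$ as $Y_{ia}=(u_i,v_i)$, with $SO(3)$ acting on $i$. The invariant sector is $\cN=2$ supergravity with two hypermultiplets, no vector multiplets, scalar manifold $G_{2(2)}/SO(4)$ and a gauged $U(1)$ \cite{PW}. Its supersymmetric flows obey \cite{CDKV}
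\begin{equation}
A'=W\,,\qquad \varphi'=-\,{\rm const}\times{\rm grad}\,W\,,
\label{bps}
\end{equation}
where $W$ is the length of the triplet of moment maps, normalized to one at the origin. The invariant metric on the coset is unique up to scale, so the constant is fixed by requiring the mass term to fall off as $e^{-r}$.

\subsection{Linearizing the flow}

The group $G_{2(2)}$ contains an $SL(2,\mathbb R)$ acting on the index $a$, and the $SL(2,\mathbb R)$ of the IIB theory, acting on an index $\alpha$. Its $\bf 7$ consists of pairs $Z=(P_{ab},Q_{a\alpha})$ with $P$ symmetric, and it preserves the form
\begin{equation}
\eta(Z,Z)=-2\det P-2\det Q
\end{equation}
of signature $(4,3)$. The remaining generators form the unique $({\bf 4},{\bf 2})$ in $\Lambda^2{\bf 7}$. A point of the coset is an orthogonal splitting $V_+\oplus V_-$ into positive and negative subspaces. The scalar matrix is $M=\pm\eta$ on $V_\pm$, and at the origin $M_0(Z,Z)=\tr P^2+\tr QQ^T$.

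Let $\epsilon_\pm=(1,\pm i)^T/\sqrt2$ and introduce the complex basis
\begin{equation}
e_{\pm2}=(\epsilon_\pm\epsilon_\pm^T,\,0)\,,\qquad e_0=({\bf 1},\,0)\,,\qquad e_{\sigma\sigma'}=(0,\,\epsilon_\sigma\epsilon_{\sigma'}^T)\,,\quad \sigma,\sigma'=\pm\,.
\end{equation}
The non-zero products are $\eta(e_2,e_{-2})=\eta(e_{++},e_{--})=1$, $\eta(e_{+-},e_{-+})=-1$ and $\eta(e_0,e_0)=-2$. The hermitian form $h(Z,Z')=\eta(Z,\bar Z')$ is diagonal in this basis. So is the hermitian generator $K$ of the gauged $U(1)$, with $Ke_n=n\,e_n$ and $Ke_{\sigma\sigma'}=\sigma\,e_{\sigma\sigma'}$.

The flow becomes linear on the twistor space of the coset \cite{Wolf}. (Twistor spaces were used to integrate BPS black hole equations in \cite{NPV}, and hypermultiplet domain walls were studied in \cite{AL}.) Here the twistor space is the $G_{2(2)}$ orbit of the complex null plane $\Pi_0={\rm span}(e_2,e_{++})$. It has real dimension ten, and so is open in the $G_2(\mathbb C)$ orbit. It is also closed among the planes on which $h$ is positive, since $G_{2(2)}$ acts properly on these. A curve in the complex orbit therefore stays in the twistor space for as long as $h$ stays positive on it.

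A plane $\Pi={\rm span}(\xi,\zeta)$ determines the scalars through $V_+\otimes\mathbb C=\Pi\oplus\bar\Pi$. Let $T$ equal $+1$ on $\Pi$, $-1$ on $\bar\Pi$ and $0$ on $V_-$. The $SU(2)$ R-symmetry is generated by $T$, $\xi\wedge\zeta$ and $\bar\xi\wedge\bar\zeta$. The moment maps are the components of $K$ along these generators, namely $\tr KT$, $\eta(\xi,K\zeta)$ and its conjugate. Wherever $W\neq0$ one can thus choose $\Pi$ so that
\begin{equation}
\eta(\xi,K\zeta)=0\,,\qquad W=\tfrac16\tr KT\,.
\label{constr}
\end{equation}

I claim that the flow through such a point is
\begin{equation}
\Pi(r)=e^{rK}\,\Pi\,,\qquad e^{6A}\propto\det\begin{pmatrix}h(e^{rK}\xi,e^{rK}\xi)&h(e^{rK}\xi,e^{rK}\zeta)\\ h(e^{rK}\zeta,e^{rK}\xi)&h(e^{rK}\zeta,e^{rK}\zeta)\end{pmatrix}.
\label{linear}
\end{equation}
The first condition in (\ref{constr}) is preserved, because $e^{rK}$ preserves $\eta$ and commutes with $K$. Let $K_\perp$ be the part of $K$ that exchanges $V_+$ and $V_-$. The plane $\Pi$ is moved by $K$ and $\bar\Pi$ by $-K$, so the velocity in the coset is $\Theta=[K_\perp,T]$. An arbitrary displacement $\Theta'$ changes the superpotential by
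\begin{equation}
\delta W=\tfrac16\tr K[\Theta',T]=-\tfrac16\tr\Theta'\Theta\,.
\end{equation}
Hence $\Theta$ is a constant negative multiple of the gradient of $W$. We will see that the mass falls off as $e^{-r}$, so the constant is the right one. Finally, the logarithmic derivative of the determinant in (\ref{linear}) is twice the trace of $K$ on $\Pi$, which is $\tr KT=6W$. This proves (\ref{bps}), and by uniqueness every flow has this form.

\subsection{The explicit solution}

A neighbourhood of $\Pi_0$ is parametrized by exponentiating five generators. The first is the lowering operator of the IIB $SL(2)$. Its coefficient is the UV coupling, which can be set to zero by an $SL(2,\mathbb R)$ transformation. The second is the lowering operator $\Gamma_\gamma$ of the other $SL(2)$, which acts by $e_2\to e_0\to2e_{-2}$ and $e_{+\sigma}\to e_{-\sigma}$. The other three lie in the $({\bf 4},{\bf 2})$:
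\begin{equation}
\Gamma_m=e_{-2}\wedge e_{+-}+e_0\wedge e_{--}\,,\qquad \Gamma_\lambda=e_{-2}\wedge e_{-+}\,,\qquad \Gamma_s=e_{-2}\wedge e_{--}\,,
\end{equation}
where $(X\wedge Y)Z=X\eta(Y,Z)-Y\eta(X,Z)$. Acting on $e_2$ and $e_{++}$ with $e^{s\Gamma_s}e^{\gamma\Gamma_\gamma}e^{\lambda\Gamma_\lambda}e^{m\Gamma_m}$ gives
\begin{align}
\xi&=e_2+\gamma e_0+(\gamma^2+m\lambda)e_{-2}-me_{+-}-\lambda e_{-+}-(m\gamma+s)e_{--}\,,\nonumber\\
\zeta&=e_{++}+me_0+(2m\gamma+s)e_{-2}+\gamma e_{-+}+m^2e_{--}\,.
\end{align}
One finds $\eta(\xi,K\zeta)=-3(s+2m\gamma)$, so $s=-2m\gamma$.

The flow multiplies $(m,\gamma,\lambda)$ by $(t,t^2,t^3)$, where $t=e^{-r}$. These are the fall-offs of the mass, the chiral condensate and the gaugino condensate. A $U(1)$ rotation and a shift of $r$ set $m=1$. The general $\cN=1^*$ flow is then
\begin{align}
\xi&=e_2+\gamma t^2e_0+(\gamma^2+\lambda)t^4e_{-2}-te_{+-}-\lambda t^3e_{-+}+\gamma t^3e_{--}\,,\nonumber\\
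\zeta&=e_{++}+te_0+\gamma t^2e_{-+}+t^2e_{--}\,.
\label{general}
\end{align}
A combined rotation in the two $SL(2)$'s fixes $m$ and sends $(\gamma,\lambda)\to(e^{i\psi}\gamma,e^{2i\psi}\lambda)$.

With $x=t^2$ and $\omega=\lambda+\gamma^2$ one has
\begin{align}
h(\xi,\xi)&=1-x-2|\gamma|^2x^2+(|\gamma|^2-|\lambda|^2)x^3+|\omega|^2x^4\,,\nonumber\\
h(\xi,\zeta)&=t^3\left[-2\gamma+(\gamma+\lambda\bar\gamma)x\right]\,,\\
h(\zeta,\zeta)&=(1-x)^2-|\gamma|^2x^2\;\equiv\; g(x)\,.\nonumber
\end{align}
Therefore $e^{6A}=\cD/x^3$, where the determinant is
\begin{equation}
\cD=(1-x)^3(1-|\omega|^2x^3)-|\gamma|^2x^2\left(3-2x+|\gamma|^2x+|\omega|^2x^4\right)+2x^3\Re(\omega\bar\gamma^2)\,.
\label{det}
\end{equation}
For $\gamma=0$ this is the GPPZ result, $\cD=(1-x)^3(1-|\lambda|^2x^3)$.

\subsection{The acceptable flows}

A flow ends at the first positive zero of $\cD$. Gubser's criterion requires the scalar potential to be bounded above along the flow. In the normalization in which the potential is $-3$ at the origin, Einstein's equations give it as $-3A'^2-\frac34A''$. Near a zero of order $k$ at $r=r_0$ this behaves as
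\begin{equation}
\frac{k(3-2k)}{24\,(r-r_0)^2}\,.
\end{equation}
So a flow is acceptable precisely when the first zero of $\cD$ is not simple.

Let $x_*=1/(1+|\gamma|)$ be the first zero of $g$. Since $\cD\le0$ there, every flow ends at or before $x_*$. Completing the square in $\omega$ turns (\ref{det}) into
\begin{equation}
b\,\cD=g^3-x^3\,|b\,\omega-\gamma^2|^2\,,\qquad b\equiv(1-x)^3+|\gamma|^2x^3\,.
\end{equation}
For $0<x<x_*$ it follows that $\cD=b\,x^3\left(R^2-|\omega-\omega_0|^2\right)$, with
\begin{equation}
\omega_0=\frac{\gamma^2}{b}\,,\qquad R=\frac{g^{3/2}}{x^{3/2}\,b}\,.
\end{equation}
The flow thus continues for as long as $\omega$ lies inside a moving disc. Using $db/dx=-3g$ and $(1-x+|\gamma|^2x)\,b-g^2=|\gamma|^2x(1-x)$, one finds
\begin{equation}
\left|\frac{d\omega_0}{dx}\right|=\frac{3|\gamma|^2g}{b^2}\,,\qquad
-\frac{dR}{dx}=\frac{3R}{2x}+\frac{3|\gamma|^2(1-x)\,g^{1/2}}{x^{1/2}\,b^2}\,.
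\end{equation}
Since $(1-x)^2\ge g>xg$, the radius shrinks strictly faster than the centre moves. The discs are nested, and every zero of $\cD$ with $x<x_*$ is simple.

An acceptable flow must therefore reach $x_*$, which happens exactly when $\omega$ lies in all the discs. For $\gamma=0$ the discs shrink to the unit disc. This gives $|\lambda|\le1$, and the zero has order three or four. For $\gamma\ne0$ they shrink to the point $\omega_0(x_*)=(1+|\gamma|)^2\gamma^2/|\gamma|^2$, which is the second branch of (\ref{class}).

On this branch, rotate $\gamma$ to be positive, so that $\lambda=1+2\gamma$, and define
\begin{equation}
\mu^2=\frac1{1+\gamma}\,,\qquad \kappa=1-\mu^2\,,\qquad y=\frac{x}{\mu^2}\,.
\end{equation}
Then
\begin{equation}
\cD=(1-y)^3\left[\kappa(1+y)^3+\mu^2(1-y^3)\right].
\end{equation}
The first zero is triple, so these flows are acceptable. This establishes (\ref{class}).

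\subsection{The new flows}

It is convenient to use the radial coordinate $\rho=(1-y)/(1+y)$, which runs from $1$ in the UV to $0$ in the IR. Then
\begin{equation}
ds_5^2=\frac{d\rho^2}{(1-\rho^2)^2}+\frac{\rho F^{1/3}}{\nu^2}\,ds_{1,3}^2\,,\qquad
F\equiv\kappa+\frac{\mu^2}4\rho\,(3+\rho^2)\,,\qquad \nu\equiv\frac\mu2\sqrt{1-\rho^2}\,.
\label{five}
\end{equation}
At $\mu=1$ this is the $\lambda=1$ GPPZ flow. As $\mu\to0$, after rescaling the brane coordinates, it becomes the Coulomb branch flow of \cite{FGPW} in which D3-branes fill a three-ball.

Since this family contradicts \cite{BGNM2}, I will also verify it directly in the four-scalar model used there. In terms of their fields $z_1,z_2$, put $U_1=(1-z_1)/(1+z_1)$ and $U_2=(1+z_2)/(1-z_2)$. Their equations (3.2) and (3.4) become
\begin{gather}
A'=W=\frac{|U_2|\,|U_1+U_2|}{2(\Re U_1)^{1/2}(\Re U_2)^{3/2}}\,,\nonumber\\
U_1'=-12(\Re U_1)^2\,\frac{\partial W}{\partial\bar U_1}\,,\qquad U_2'=-4(\Re U_2)^2\,\frac{\partial W}{\partial\bar U_2}\,.
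\end{gather}
Substitute $U_2=a-i\nu$ and $U_1=(1+\rho^2)\bar U_2-U_2$, treating $a,\nu,\rho$ as unknowns. The equations reduce to
\begin{equation}
\rho'=1-\rho^2\,,\quad \nu'=-\rho\nu\,,\quad (\rho a^2)'=3(1+\rho^2)\nu^2\,,\quad A'=\frac{(1+\rho^2)(a^2+\nu^2)}{2\rho a^2}\,.
\end{equation}
They are solved by (\ref{five}) with $\rho a^2=F$. In the notation of their UV expansion (3.11), the solution has $\hat m=1$, $v=\gamma$ and $w=-2\gamma$. Every nearby flow off this line is unacceptable, which may be why it was missed.

\section{The new flows in ten dimensions}

The lift formulae \cite{BHS} express the IIB fields through the scalar matrix on the $\bf 27$ of $E_{6(6)}$. Under $SL(3)\times G_{2(2)}$ the $\bf27$ splits into a $({\bf 6},{\bf 1})$, on which the scalars act trivially, and three copies of the $\bf7$.

Let $p$ be a covector and $X$ a vector on $S^5$, both viewed in $\mathbb R^6$, and let $f_\alpha$ be an $SL(2,\mathbb R)$ doublet. The objects that enter the lift have the following components in the three $\bf7$'s, written as three-vectors:
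\begin{align}
Y\wedge p:&\quad P_{11}=L_u\equiv u\times p_u\,,\quad P_{22}=L_v\equiv v\times p_v\,,\quad 2P_{12}=\Lambda\equiv u\times p_v+v\times p_u\,,\nonumber\\
X\otimes f:&\quad Q_{1\alpha}=X_vf_\alpha\,,\quad Q_{2\alpha}=-X_uf_\alpha\,,\\
Y\otimes f:&\quad Q_{1\alpha}=u\,f_\alpha\,,\quad Q_{2\alpha}=v\,f_\alpha\,.\nonumber
\end{align}
The last of these lies in the dual representation, which I identify with the $\bf7$ using $\eta$. The formulae of \cite{BHS} then read
\begin{gather}
G^{-1}(p,p)=|p|^2+(M-M_0)(Y\wedge p,Y\wedge p)\,,\nonumber\\
G^{-1}(p,\iota_X{\cal A}_f)=M(Y\wedge p,X\otimes f)\,,\qquad \cS(f,f')=M(Y\otimes f,Y\otimes f')\,.
\label{lift}
\end{gather}
The two-forms are $g_sC_2={\cal A}_{(1,0)}$ and $B_2={\cal A}_{(0,1)}$. The string metric, dilaton and axion are
\begin{equation}
ds^2=\cS_{22}^{1/2}\left(ds_5^2+G\right),\qquad e^\Phi=\frac{g_s\,\cS_{22}}{\sqrt{\det\cS}}\,,\qquad g_sC_0=-\frac{\cS_{12}}{\cS_{22}}\,.
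\end{equation}
The overall signs of the form fields are conventions and play no role. The five-form is given by a further formula in \cite{BHS}; I will need only a bound on it.

\subsection{The exact solution}

For the new flows, the combinations $\hat\xi=2(\xi+t\zeta)/(1+y)^2$ and $\hat\zeta=2\zeta/(1+y)$ of (\ref{general}) are
\begin{equation}
\hat\xi=\left(\begin{pmatrix}1&i\rho\\ i\rho&-\rho^2\end{pmatrix},\,2\nu\begin{pmatrix}0&i\rho\\0&-1\end{pmatrix}\right),\qquad
\hat\zeta=\left(2\nu{\bf 1},\,\begin{pmatrix}1&i(\kappa+\mu^2\rho)\\ i\rho&-(\mu^2+\kappa\rho)\end{pmatrix}\right).
\end{equation}
The vectors $\hat\xi$ and $\hat\zeta-\nu\hat\xi$ are $h$-orthogonal, with squared norms $4\rho^2$ and $4\rho F$. Since $M+\eta$ is twice the restriction of $\eta$ to $V_+$,
\begin{align}
(M+\eta)(Z,Z)&=\frac1{\rho^2}\Big|\rho^2P_{11}-P_{22}+2\nu Q_{11}+2i\rho(P_{12}+\nu Q_{21})\Big|^2\nonumber\\
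&\quad+\frac1{\rho F}\Big|-\nu\big((2+\rho^2)P_{11}+P_{22}\big)+J_1Q_{11}-Q_{22}\nonumber\\
&\hspace{5em}+i\big(\rho Q_{12}-2\nu\rho P_{12}+J_2Q_{21}\big)\Big|^2,
\end{align}
where $J_1=\kappa\rho+\frac12\mu^2(1+\rho^2)$ and $J_2=\kappa+\frac12\mu^2\rho(1+\rho^2)$.

Inserting this into (\ref{lift}), and writing $L_*=(2+\rho^2)L_u+L_v$, gives
\begin{align}
G^{-1}(p,p)&=|p|^2+(1-\rho^2)\Big(\frac{L_v^2}{\rho^2}-L_u^2\Big)+\frac{\nu^2}{\rho F}\left(L_*^2+\rho^2\Lambda^2\right),\label{G}\\
G^{-1}(p,\iota_XB_2)&=-\frac{\nu}{\rho F}\left(L_*\cdot X_u+\rho^2\Lambda\cdot X_v\right),\label{B}\\
g_s\,G^{-1}(p,\iota_XC_2)&=2\nu\Big[\Big(L_u-\frac{L_v}{\rho^2}\Big)\cdot X_v-\Lambda\cdot X_u\Big]-\frac{\nu}{\rho F}\left(J_1L_*\cdot X_v-\rho J_2\Lambda\cdot X_u\right),\label{C}
\end{align}
and
\begin{gather}
\cS_{11}=\frac{4\nu^2(u^2+\rho^2v^2)}{\rho^2}+\frac{J_1^2u^2+J_2^2v^2}{\rho F}\,,\nonumber\\
\cS_{12}=-\frac{\mu^2(1-\rho^4)\,u\cdot v}{2\rho F}\,,\qquad \cS_{22}=\frac{\rho^2u^2+v^2}{\rho F}\,.
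\label{S}
\end{gather}
The solution is smooth for $\rho>0$. At $\mu=1$, (\ref{S}) reproduces the warp factor, dilaton and axion of \cite{BGNM1} at their $\lambda=-1$, up to an S-duality. The sign of $\lambda$ is changed by the rotation noted below (\ref{general}).

For $\mu<1$, the Einstein frame component $|g_{00}|=(\det\cS)^{1/4}e^{2A}$ is $O(\rho^{1/4})$ uniformly on $S^5$. The flows therefore also satisfy the criterion of Maldacena and N\'u\~nez \cite{MN}.

\subsection{The infra-red limit: D5-branes}

Put $u=\cos\theta\,n_u$ and $v=\sin\theta\,n_v$, with $n_u$ and $n_v$ on unit spheres $S^2_u$ and $S^2_v$. Then $L_u$ and $L_v$ are the angular momenta on these spheres, and $|p|^2=p_\theta^2+L_u^2/\cos^2\theta+L_v^2/\sin^2\theta$.

Let $\rho\to0$ with $0<\mu<1$ and $0<\theta<\pi/2$ fixed. Equations (\ref{G}) and (\ref{S}) give
\begin{equation}
G\simeq d\theta^2+\frac{\kappa\rho}{\mu^2}\,d\Omega_u^2+\rho^2d\Omega_v^2\,,\qquad
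\cS_{11}\simeq\frac{\mu^2\cos^2\theta}{\rho^2}\,,\qquad \cS_{22}\simeq\frac{\sin^2\theta}{\kappa\rho}\,,
\end{equation}
and $\cS_{12}=O(1/\rho)$. The corrections to $G$ are $O(\rho^{1/2})$ in an orthonormal frame. Hence
\begin{gather}
ds^2\simeq H^{-1/2}\,\frac{\cos\theta}{\mu}\left(4\kappa^{1/3}ds_{1,3}^2+\kappa\,d\Omega_u^2\right)+H^{1/2}\,\frac{\sin^2\theta}{\kappa\mu\cos\theta}\left(d\rho^2+\rho^2d\Omega_v^2+d\theta^2\right),\nonumber\\
e^\Phi\simeq g_sH^{-1/2}\,,\qquad H=\frac{\kappa\mu^2\cot^2\theta}{\rho}\,.
\label{D5}
\end{gather}
This is the local form of D5-branes on $\mathbb R^{1,3}\times S^2_u$, smeared along $\theta$. The function $H\propto1/\rho$ is the potential of a line source in the four transverse directions. The spheres $S^2_u$ are concentric and fill a three-ball, with its edge at $\theta=0$ and its centre at $\theta=\pi/2$.

To find the two-forms, solve (\ref{B}) and (\ref{C}) for all $p$. The terms of order $\rho^{-2}$ fix the components of $\iota_X{\cal A}$ along $S^2_v$, those of order $\rho^{-1}$ fix the components along $S^2_u$, and the finite terms fix the component along $\theta$. Up to $O(\rho)$, the result is
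\begin{equation}
B_2\simeq\frac{\cos\theta}{\mu}\,\vol_u\,,\qquad
g_sC_2\simeq\mu\sin\theta\,\vol_v+\frac\mu2\cos\theta\,d\theta\wedge(n_u\times n_v)\cdot dn_u\,.
\label{forms}
\end{equation}
The last term has no flux through $S^2_v\times\{\theta_1<\theta<\theta_2\}$ and drops out of $B_2\wedge dC_2$. The first term in $C_2$ gives $g_sF_3=\mu\cos\theta\,d\theta\wedge\vol_v$. This equals $*_4dH$ in the transverse metric of (\ref{D5}), as it must for supersymmetric D5-branes.

\subsection{The charges}

Restore $L^4=4\pi g_sN\alpha'^2$, and define $\ell=L^2/\pi\alpha'=(4g_sN/\pi)^{1/2}$. By (\ref{forms}), the number of D5-branes between the edge and $\theta$, and the period of $B_2$ on the brane at $\theta$, are
\begin{equation}
n=\frac1{4\pi^2\alpha'}\int_{S_v^2}C_2=\frac{\ell\mu}{g_s}\sin\theta\,,\qquad
d=\frac1{4\pi^2\alpha'}\int_{S^2_u}B_2=\frac\ell\mu\cos\theta\,.
\label{nd}
\end{equation}

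The D3 charge of a band of branes is the flux of $F_5-B_2\wedge F_3$ through $S^2_u\times S^2_v\times\{\theta_1<\theta<\theta_2\}$, as $\rho\to0$. The first term does not contribute, for the following reason. In the Einstein frame, the Ricci tensor of (\ref{D5}) along $\mathbb R^{1,3}$ is $O(\rho^{-5/4})$. Einstein's equations make it a sum of squares of the three-forms and the five-form, all with the same sign, so $|F_5|=O(\rho^{-5/8})$. The band has volume $O(\rho^{9/8})$, and the flux of $F_5$ is therefore $O(\rho^{1/2})$.

The D3 charge of the band is thus $\int d\;{\rm d}n$, so the D5-brane at $\theta$ carries $d$ units. Eliminating $\theta$ from (\ref{nd}) gives (\ref{young}), with $n_0=\ell\mu/g_s$ and $d_0=\ell/\mu$. The total is
\begin{equation}
\int d\;{\rm d}n=\frac\pi4\,n_0d_0=\frac{\pi\ell^2}{4g_s}=N\,.
\end{equation}
The five-branes account for exactly the D3 charge seen at infinity, for every $\mu$.

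One can also read off the four-dimensional gauge coupling on each brane. The world-volume flux $d$ cancels the period of $B_2$, so the Born-Infeld action gives
\begin{equation}
\Im\tau_d=\frac1{4\pi^2\alpha'}\int_{S^2_u}e^{-\Phi}\sqrt{\det g}=\frac{\ell\kappa\cos\theta}{g_s\,\mu}=(1-\mu^2)\,\frac d{g_s}\,.
\label{tausugra}
\end{equation}
The factors of $H$ cancel, and the result is finite on the branes.

\section{Supergravity and the Coulomb vacua of $\cN=1^*$}

By the dictionary of \cite{PS}, the solution should describe the vacuum with $k_d=-n'(d)$ copies of the $d$-dimensional representation. Its Young diagram is the quarter-ellipse (\ref{young}), and its unbroken gauge group is $S(\prod_dU(k_d))$. Since
\begin{equation}
k_d=\frac{\mu^2}{g_s}\cot\theta\,,
\end{equation}
the continuum description applies for small $g_s$ and large $g_sN$. Continuous multiplicities were considered in \cite{ABS}, and analogous exact solutions are known for M2-branes \cite{BW,LLM}. I now test this identification in two ways.

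\subsection{The gauge couplings}

Classically the $SU(k_d)$ factor has coupling $d\,\tau$. In the prescription of Dijkgraaf and Vafa \cite{DV,DHKS}, the threshold correction comes from the Gaussian integral of the three-matrix model about the classical vacuum.

A block joining representations $d$ and $d'$ contains the spins $j=\frac12|d-d'|,\dots,\frac12(d+d')-1$. On the spin $j$ modes the Hessian of the superpotential is proportional to $1+\vec J\cdot\vec S$, where $\vec S$ acts on the flavour index. Its eigenvalues are $j+1$, $0$ and $-j$, on total spin $j+1$, $j$ and $j-1$ respectively. The zero modes are gauge modes, with Jacobian $[j(j+1)]^{j+1/2}$. Up to a phase, spin $j$ therefore contributes
\begin{equation}
[j(j+1)]^{j+\frac12}\,(j+1)^{-j-\frac32}\,j^{-j+\frac12}=\frac j{j+1}\,.
\end{equation}
The product over $j$ telescopes to $|d-d'|/(d+d')$, and there are two such blocks. The resulting factor plays the role of the Vandermonde factor in the model with one adjoint field. It gives
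\begin{equation}
\Im\tau_d=\frac d{g_s}-\frac1\pi\sum_{d'\ne d}k_{d'}\log\left|\frac{d+d'}{d-d'}\right|,
\end{equation}
where I have dropped the diagonal term, of relative order $(\log d_0)/d_0$.

Replace the sum by an integral, integrate by parts, and extend $n$ to an even function. Then
\begin{equation}
\Im\tau_d=\frac d{g_s}-\frac1\pi\,{\rm P}\!\!\int_{-d_0}^{d_0}\frac{n(z)\,dz}{d-z}=\frac d{g_s}-\frac{n_0}{d_0}\,d=(1-\mu^2)\,\frac d{g_s}\,.
\end{equation}
This agrees with (\ref{tausugra}) for every $d$ and every $\mu$.

Higher orders in the matrix model are multiplied by the gaugino condensates of the $SU(k_d)$ factors. These are of order
\begin{equation}
e^{-2\pi\Im\tau_d/k_d}=e^{-2\pi\kappa d_0\sin\theta/\mu^2}\,,
\end{equation}
which is exponentially small for $\mu<1$.

\subsection{The condensates}

For the same reason, the superpotential keeps its classical value, which depends on the partition but not on $\tau$:
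\begin{equation}
\cW=\frac{m^3}{24}\sum_dk_d\,d(d^2-1)\simeq\frac{m^3Nd_0^2}{32}=\frac{m^3N^2g_s}{8\pi}\,(1+\gamma)\,.
\end{equation}

The operators dual to supergravity fields mix with the identity, by terms that are the same in all vacua \cite{ADK}. The mixing can therefore be read off from the massive vacua with $N=dk$. There the superpotential is $\frac1{24}m^3N^2\frac dk E_2(\frac{d\tau+b}k)$, with $b$ an integer, up to an overall sign and a vacuum-independent term. The completion compatible with the $SL(2,\mathbb R)$ of supergravity is $E_2(z)\to E_2(z)-3/(\pi\Im z)$. It amounts to
\begin{equation}
\widehat\cW=\cW-\frac{m^3N^2}{8\pi\Im\tau}\,.
\end{equation}

The two condensates are proportional to $\widehat\cW$ and to its modular covariant derivative \cite{ADK,BGNM2}. (The derivation of the second statement has been questioned in \cite{PSSS}; sections 2 and 3 do not use it.) Differentiating at fixed partition, and setting $\Im\tau=1/g_s$, one finds
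\begin{equation}
\widehat\cW=\frac{m^3N^2g_s}{8\pi}\,\gamma\,,\qquad
\Big(\partial_\tau-\frac i{\Im\tau}\Big)\widehat\cW=-\frac{i\,m^3N^2g_s^2}{16\pi}\,(1+2\gamma)\,.
\end{equation}
The first is proportional to $\gamma$, with no constant term. The second is proportional to $1+2\gamma$, which is the value of $\lambda$ selected in section 2.3 by the singularity criterion alone. In field theory, the line $\lambda=1+2\gamma$ expresses the absence of gaugino condensation on the five-branes.

\subsection{The flow with $\lambda=1$}

As $\mu\to1$ the solution (\ref{G})--(\ref{S}) tends smoothly, at each $\rho>0$, to the lift of the $\lambda=1$ GPPZ flow. That flow is therefore a limit of solutions with ordinary five-brane sources. The limiting Young diagram has $d_0/n_0=g_s$. By (\ref{tausugra}), $\Im\tau_d$ vanishes in this limit on all the branes at once. The form (\ref{D5}) holds only for $\rho\ll\kappa$, so the D5 region shrinks away. This explains why it is not visible in the $\lambda=1$ solution itself.

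The flows with $\gamma<0$ follow from those with $\gamma>0$ by exchanging $u$ and $v$ through a $90^\circ$ rotation and applying S-duality. They describe a ball of NS5-branes. The $\lambda=1$ flow is the self-dual point at which the D5 and NS5 families meet, which accounts for the pair of S-dual singular points found in \cite{PW,Warner}. Other phases of $\gamma$ give balls of $(p,q)$ five-branes, when the corresponding direction in the charge lattice is rational.

\section{Concluding comments}

The acceptable $SO(3)$-invariant $\cN=1^*$ flows of five-dimensional supergravity are now known completely. They form the GPPZ disc, together with a family attached along its rim. In five dimensions the new family has the same leading infra-red scale factor, $e^{6A}\sim(r-r_0)^3$, as the interior of the disc. The ten-dimensional solution is what distinguishes them, and it contains enough information to name the vacuum and to compute its low-energy gauge couplings.

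Several things have not been done here. The five-branes are smeared in the radial direction, so these are not the single-shell solutions dual to the massive vacua. The flow with $\lambda=1$ has been reached only as a limit, and the one-loop analysis of section 4 breaks down at that point. The vacua dual to the flows with $|\lambda|<1$ have not been identified.

The results do suggest how to approach the last question. The D5 couplings become infinite exactly at the rim of the disc, so gaugino condensation on the branes is no longer suppressed there. It is natural to conjecture that the interior of the disc describes the different ways in which this condensation can occur.

\end{document}
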